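\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cox}{Cox}

\begin{document}
\title[A converse to Cutkosky's theorem]{A converse to Cutkosky's theorem on symbolic Rees rings of positive characteristic}
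\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational triangle $\Delta$ determines a lattice ideal $I_\Delta\subset K[x,y,z]$ and the blow-up $Y_\Delta$ of a toric surface at $(1,1)$. Suppose that $K$ has characteristic $p>0$. By a theorem of Cutkosky, the symbolic Rees ring of $I_\Delta$ is Noetherian if $Y_\Delta$ has a negative curve. We prove a converse: if $Y_\Delta$ has no negative curve, then $\Delta$ is a limit of rational triangles whose symbolic Rees rings are not Noetherian. This determines the interior of the Noetherian locus for every $p$. The main step shows that a curve of self-intersection zero, of arbitrary multiplicity and genus, ceases to be semi-ample after a suitable small change of the triangle. In particular, non-Noetherian rings occur densely among the triangles of width one.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mathfrak p\subset K[x,y,z]$ be the ideal of a space monomial curve. Cutkosky~\cite{C} related its symbolic Rees ring to the blow-up of a weighted projective plane at a general point. He proved that in positive characteristic the ring is Noetherian whenever the blow-up has a negative curve. In characteristic zero this fails, by the examples of Goto--Nishida--Watanabe~\cite{GNW}. Gonz\'alez-Anaya--Gonz\'alez--Karu~\cite{GGK1} studied these surfaces in a parameter space of triangles, where each negative curve occupies a region called its diamond. They noted in \cite{GGK2} that no triangle was known to give an infinitely generated ring in positive characteristic. Kurano~\cite{K2} then found a triangle that does so for all $p\ge5$. His surface has a curve of self-intersection zero and multiplicity one, and his proof is a long calculation specific to that triangle.

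This leaves open how large the non-Noetherian locus is. We show that it is dense in the whole region that Cutkosky's theorem leaves for it.

Let $\cT$ be the space of triangles in $\bR^2$ up to translation and positive dilation. The angles $\phi_1,\phi_2,\phi_3$ of the inner normals are local coordinates on $\cT$. A triangle is \emph{rational} if its sides have rational directions. For a rational $\Delta$, let $X_\Delta$ be its toric surface over $K$, let $Y_\Delta$ be the blow-up at $e=(1,1)$, and let $E$ be the exceptional curve. Let $I_\Delta$ be the kernel of the natural map $K[x,y,z]\to K[{\rm Cl}(X_\Delta)]$. Then $\Cox(Y_\Delta)$ is the extended symbolic Rees ring of $I_\Delta$, and it is finitely generated exactly when the symbolic Rees ring $R_s(I_\Delta)$ is Noetherian (\cite{K1}, \cite{K2}). A \emph{negative curve} is an irreducible curve $C\ne E$ on $Y_\Delta$ with $C^2<0$.

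\begin{Theorem}\label{main}
Let $K$ be a field of characteristic $p>0$ and let $\Delta$ be a rational triangle. The following conditions are equivalent.
\begin{itemize}
\item[(1)] $Y_\Delta$ has a negative curve.
\item[(2)] $R_s(I_{\Delta'})$ is Noetherian for every rational $\Delta'$ in some neighborhood of $\Delta$ in $\cT$.
\end{itemize}
\end{Theorem}

Put $M=\bZ^2$ and $K[M]=K[v^{\pm1},w^{\pm1}]$, with monomials $\chi^\mu$. We write $\vol$ for twice the area. Let $f\in K[M]$ be irreducible, with multiplicity $m\ge1$ at $e$ and Newton polygon $P$. For $\Delta\in\cT$, let $\Delta_f$ be the smallest representative of $\Delta$ containing $P$, and put
\[
W_f(\Delta)=\vol(\Delta_f)/m^2 .
\]
If $\Delta$ is rational, the curve $C\subset Y_\Delta$ defined by $f$ has $C^2=m^2(W_f(\Delta)-1)$. If a side of $\Delta_f$ meets $P$ in a single point, we call this point its \emph{pivot}. We deduce Theorem~\ref{main} from the following result.

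\begin{Theorem}\label{wall}
Let $K=\Fp$, let $f$ be as above, and let $\Delta_0\in\cT$ satisfy $W_f(\Delta_0)=1$. Assume that no side of $\Delta_0$ is parallel to a segment joining two vertices of $P$, and that one of the following holds.
\begin{itemize}
\item[(I)] The three pivots span a triangle with $\vol\ge m^2/4$, and no pivot is the midpoint of its side.
\item[(II)] Two of the pivots coincide.
\end{itemize}
Then $\Delta_0$ is a limit of rational triangles $\Delta$ such that $W_f(\Delta)=1$ and $R_s(I_\Delta)$ is not Noetherian.
\end{Theorem}

Nothing is assumed about the multiplicity, the genus or the singularities of $C$. The theorems are proved in Section~\ref{proofs}, and the next example in Section~\ref{examples}.

\begin{Example}\label{ex}
Let $p$ be any prime.
\begin{itemize}
\item[(1)] Consider the triangles with vertices $(x_2,\overline ux_2)$, $(x_1,\overline ux_1)$, $(0,1)$, where $x_2\le0\le x_1$ and $x_1-x_2=1$, studied in \cite{K2}. Those for which $R_s(I_\Delta)$ is not Noetherian in characteristic $p$ form a dense subset.
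\item[(2)] For every power $q>1$ of $p$, there are infinitely many triangles such that $R_s(I_\Delta)$ is not Noetherian in characteristic $p$ and $Y_\Delta$ has an irreducible curve $C$ with $C^2=0$ and $C.E=q+1$.
\end{itemize}
\end{Example}

We study the obstructions, going back to Ueda~\cite{U}, to trivializing a line bundle on the thickenings of $C$. The idea of following these obstructions under Frobenius is due to Totaro~\cite{To}. It was brought to the present setting in \cite{K2}, building on Inagawa--Kurano~\cite{IK}. Here we compute no obstruction for any particular triangle. We fix the line bundle and let the triangle move. When a monomial of a trivialization crosses a side, it creates an obstruction that survives all powers of Frobenius. If no monomial crosses, a degree argument and the rationality of $F$-thresholds control the obstructions instead. Finally, rational points on a curve of genus at most one provide triangles for which a multiple of $C$ approximates the fixed line bundle $p$-adically.

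\begin{Remark}
The triangles we obtain depend on $p$, and we do not show that any of the ideals $I_\Delta$ is prime. Thus the question raised in \cite{K2} for space monomial primes is not settled here. Nor do we decide whether there is a $Y_\Delta$ with an irrational nef cone.
\end{Remark}

\section{Preliminaries}\label{prel}

Both conditions of Theorem~\ref{main} depend only on $p$. For (2) this follows by base change. Condition (1) says that some nonzero Laurent polynomial $g$ has $\vol(\Delta_g)<({\rm mult}_e\,g)^2$, which is a question of linear algebra over $\mathbb F_p$. From now on $K=\Fp$, and $Q,Q',\dots$ denote powers of $p$.

Fix $f$, $m$, $P$ as above. Let $C^\circ$ be the proper transform of $\{f=0\}$ in the blow-up of the torus at $e$. Let $\overline C$ be its smooth projective model and $K(C)$ its function field. A \emph{branch} is a point $b\in\overline C$ not lying over $C^\circ$. It defines a linear form $\nu_b(\mu)=\ord_b\chi^\mu$, which is an inner normal of an edge of $P$. (A segment has two edges.) The forms belonging to one edge add up to its primitive inner normal times its lattice length. Hence $-\sum_b\min_{P'}\nu_b$ is the mixed volume of $P$ and a polygon $P'$. In particular,
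\begin{equation}\label{mixed}
\sum_b\min_P\nu_b=-\vol(P),\qquad \sum_b\min_{\Delta_f}\nu_b=-\vol(\Delta_f).
\end{equation}
Choose $\theta\in\{v\partial_v,w\partial_w\}$ such that $f$ does not divide $\theta f$. Part (1) of the next lemma is the toric form of an inequality of Ein--Lazarsfeld~\cite{EL}.

\begin{Lemma}\label{ineq}
{\rm (1)} $\vol(P)\ge m(m-1)$.

{\rm (2)} Let $f'$ define another irreducible curve through $e$, with Newton polygon $P'$. If no side of $\Delta$ is parallel to an edge of $P$ or $P'$, then $W_f(\Delta)W_{f'}(\Delta)>1$.
\end{Lemma}

\begin{proof}
(1) The function $\theta f$ on $\overline C$ has at least $m(m-1)$ zeros over $e$, and has order at least $\min_P\nu_b$ at a branch $b$. Its divisor has degree zero, so (\ref{mixed}) gives the assertion.

(2) Let $m'$ be the multiplicity of $f'$ at $e$. The same count gives $mm'\le-\sum_b\min_{P'}\nu_b$. At most one vertex of $\Delta_f$ lies in $P$, and likewise for $f'$. So there are corresponding vertices of $\Delta_f$ and $\Delta_{f'}$ lying outside $P$ and $P'$, respectively. Some $\nu_b$ lies in the interior of their normal cone, and satisfies $\min_{P'}\nu_b>\min_{\Delta_{f'}}\nu_b$. Therefore
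\[
mm'<-\sum_b\min_{\Delta_{f'}}\nu_b=\sqrt{\vol(\Delta_f)\vol(\Delta_{f'})}.\qedhere
\]
\end{proof}

Orient the boundary of a triangle counterclockwise, and rotate its $i$th side about the point at relative position $t_i\in[0,1]$. If the side has length $\ell_i$, then
\begin{equation}\label{rot}
\partial\vol/\partial\phi_i=\ell_i^2(2t_i-1).
\end{equation}
If $t_i=1/2$, the second derivative is positive. It follows that $W_f$ has no local maximum, and is not constant on any interval in a single angle.

\subsection*{The surface $W_f=1$}
For the rest of this section, let $\Delta_0$ be as in Theorem~\ref{wall}. Let $\cU$ be a small connected neighborhood of $\Delta_0$ in $\{W_f=1\}$. We represent $\Delta\in\cU$ by $\Delta_f$. The pivots are constant on $\cU$. The vertices that are not pivots are called \emph{corners} and are denoted by $V_1,\dots,V_r$. Here $r=3$ in case (I) and $r=2$ in case (II). By (\ref{rot}), each $V_i$ is an analytic coordinate system on $\cU$.

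Let $S_i$ be the cone spanned by $\Delta_f-V_i$. A small displacement of $V_i$ shrinks $S_i$ exactly when the displacement lies in $-S_i$. For each branch $b$ there is a unique $i=i(b)$ such that $\nu_b>0$ on $S_i\setminus\{0\}$, and we say that $b$ lies \emph{at} $V_i$. There is a branch at every corner.

We call $\Delta\in\cU$ \emph{generic} if its three slopes and all the numbers $\nu_b(V_{i(b)})$ are irrational. We call it \emph{admissible} if it is rational and no corner lies in $M\otimes\bZ[1/p]$. Generic triangles are dense in $\cU$.

\begin{Lemma}\label{arcs}
With a suitable choice of $V_1$, there are $\eta>0$, a connected neighborhood $\cU_0\subset\cU$ of $\Delta_0$, and a continuous family of arcs in $\cU$ joining each $\Delta\in\cU_0$ to a triangle $\Delta'$, with the following properties. Along each arc one side is fixed, $S_1$ decreases, and the other $S_i$ increase. Moreover $\nu_b(V_1-V_1')\ge\eta$ for all branches $b$ at $V_1$.
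\end{Lemma}

\begin{proof}
In case (II), slide $V_1$ and $V_2$ along the side joining them. In case (I), two of the three nonzero numbers $2t_i-1$ have the same sign. Let $V_1$ be the common vertex of these two sides, and fix the third side. By (\ref{rot}), the two sides rotate in opposite senses along $\{W_f=1\}$. Take the direction in which the angle at $V_1$ narrows. The other two angles then widen.
\end{proof}

A \emph{twist} is an element of the lattice
\[
\Lambda=\Big\{(\lambda_1,\dots,\lambda_r;k)\in M^r\times\bZ\ \Big|\ \sum_b\nu_b(\lambda_{i(b)})+km=0\Big\}.
\]
Twists of the form $(\mu,\dots,\mu;0)$ are called \emph{diagonal}. For rational $\Delta\in\cU$, the vector $\kappa_\Delta=(V_1,\dots,V_r;m)$ lies in $\Lambda\otimes\bQ$ by (\ref{mixed}).

\begin{Lemma}\label{points}
With a suitable choice of $V_2$, there is a twist $\tau$ whose only nonzero entry is $\tau_2$, with $\tau_2$ not parallel to the side $V_1V_2$, such that the following holds.

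Let $b$ be a branch at $V_1$, and let $\gamma\in\bQ$ lie outside a finite exceptional set. Then every open arc of $\{\Delta\in\cU\mid\nu_b(V_1)=\gamma\}$ contains a sequence of admissible triangles for which $[\kappa_\Delta]$ converges in $\bP(\Lambda\otimes\bQ_p)$ to a point $[\tau']$, where $\tau'$ is a nonzero multiple of $\tau$ plus a diagonal twist.
\end{Lemma}

\begin{proof}
Let $L$ be the line $\nu_b=\gamma$. In each case we describe the curve of all triangles with the given pivots and volume and with $V_1\in L$. The corners are nonconstant functions on it. If the curve is $\bP^1_\bQ$, admissibility can be imposed by weak approximation at auxiliary primes. If it has genus one, admissibility excludes only finitely many rational points, by the Siegel--Mahler theorem \cite[Chapter IX]{Si}. So we may disregard admissibility.

In case (II), let $z$ be the double pivot and $z'$ the other one. Then
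\[
V_2=V_1+m^2(z'-V_1)/D(V_1),
\]
where $D$ is the affine function giving the volume of the triangle $zz'V_1$. The curve is $L$ itself. Put $\tau_2=z-z'$ and exclude the line through $z'$. Let $V_1$ tend $p$-adically to the point where $L$ meets the line $zz'$, possibly at infinity. The limit of $[\kappa_\Delta]$ has the stated form, and weak approximation finishes this case.

In case (I), let $z_1,z_2$ be the pivots on the sides through $V=V_1$ and let $z_3$ be the third pivot. Let $cm^2$ be the volume they span, so $c\ge1/4$. Write
\[
V=\alpha z_1+\beta z_2-\delta z_3,\qquad \delta=\alpha+\beta-1,\qquad \alpha,\beta,\delta>0.
\]
The other corners are $V+(z_1-V)/a_1$ and $V+(z_2-V)/a_2$, where $a_1\alpha+a_2\beta=\delta$ and $a_1a_2=c\delta$. With $Z=a_2\beta-a_1\alpha$, our curve is the double cover of $L$ given by
\begin{equation}\label{cover}
Z^2=\delta(\delta-4c\alpha\beta).
\end{equation}
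Since $z_3$ is not a midpoint, $Z\ne0$ on $\cU$. Thus $\delta>4c\alpha\beta$, which is equivalent to
\begin{equation}\label{convex}
(4c\alpha-1)(1-4c\beta)>4c-1\ (\ge0).
\end{equation}
After interchanging $z_1$ and $z_2$ if necessary, both factors are positive. Then $\beta<1$, so $\alpha>\delta$, and hence $\nu_b(z_3-V)>\nu_b(z_1-V)>0$. Therefore $L$ meets the line $\beta=0$ at a point $V^*$ with $\delta>0$. The part of the region (\ref{convex}) where both factors are positive is convex and contains $V^*$. So the right side of (\ref{cover}) is positive on the segment $VV^*$. Consequently our arc lies on the same real component of the projective curve as the rational point $R$ over $V^*$ with $Z=\delta$.

At $R$ we have $a_1=0$ and $1/a_2=0$. Hence, near $R$, the corner $V_2:=V+(z_1-V)/a_1$ tends to infinity in the direction $\tau_2:=z_1-z_3$, while the other two corners stay bounded. It remains to find rational points on the arc that converge $p$-adically to $R$.

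If $\alpha$ or $\delta$ is constant on $L$, then (\ref{cover}) is a smooth conic for almost all $\gamma$, and weak approximation applies. Otherwise the right side of (\ref{cover}) is a cubic in a linear coordinate $t$ on $L$, and we take the point at infinity as the origin. Regard $\gamma$ as a variable and substitute $t=\gamma t'$, $Z=\gamma^{3/2}Z'$. The linear parts of $\alpha,\beta,\delta$ are pairwise non-proportional, so the curve has good reduction at $\gamma^{-1/2}=0$. The point $R$ reduces to a point of order two, but does not have order two itself. Reduction is injective on torsion in residue characteristic zero, so $R$ has infinite order. By Mazur's bound on rational torsion \cite{Ma}, this remains true for all but finitely many $\gamma\in\bQ$. For sufficiently divisible $N$, the points $(1+Nk)R$ with $k\in\bZ$ lie in a given $p$-adic neighborhood of $R$, and they are dense in the real component of $R$.
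\end{proof}

\subsection*{Trivializations}
Let $\oo=K[M]_{(f)}$, a discrete valuation ring with residue field $K(C)$. The \emph{places} are the points of $C^\circ$ and the corners. For $\xi\in C^\circ$, let $\oo_\xi$ be the local ring of the blown-up torus, and let $\varepsilon_\xi$ be a local equation of $E$, with $\varepsilon_\xi=1$ off $E$. For a strongly convex cone $S$, let $A(S)$ be the localization of $K[S\cap M]$ at its maximal monomial ideal. Put $\oo_{V_i}=A(S_i)$. All these rings lie in $\oo$, and only those at the corners depend on $\Delta$. For rational $\Delta$ they are the local rings of $Y_\Delta$ at the points of $C$.

For $n\ge0$, let $G^n_\xi\subset K(C)$ be the image of $f^{-n}\oo_\xi\cap\oo$. Let $H^0(G^n)$ and $H^1(G^n)$ be the kernel and the cokernel of
\[
K(C)\longrightarrow\bigoplus_\xi K(C)/G^n_\xi .
\]
As an $\oo_\xi$-module, $G^n_\xi$ is generated by $\varepsilon_\xi^{-nm}$ if $\xi\in C^\circ$, and by the $\chi^\mu$ with $\mu+nV_i\in S_i$ if $\xi=V_i$. Accordingly, we define the \emph{weight} of $h\in K(C)$ in degree $n$ at $b\in\overline C$ to be
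\[
\ord_bh+nm\ord_b\varepsilon_\xi\quad(b\text{ over }\xi\in C^\circ),\qquad
\ord_bh+n\nu_b(V_i)\quad(b\text{ at }V_i).
\]
Since $W_f=1$ on $\cU$, formula (\ref{mixed}) shows that
\begin{equation}\label{sum}
\text{the weights of a nonzero function add up to zero.}
\end{equation}
Elements of $G^n_\xi$ have nonnegative weights at $\xi$. At a corner these weights are positive unless $nV_i\in M$. In particular, $H^0(G^n)=0$ unless $nV_i\in M$ for all $i$.

After shrinking $\cU$, choose rational cones $S_i^-\subset S_i\subset S_i^+$, independent of $\Delta\in\cU$, with both inclusions uniformly strict along both boundary rays. Take them so close to $S_i$ that $\nu_b>0$ on $S_i^\pm\setminus\{0\}$ exactly when $b$ lies at $V_i$.

\begin{Lemma}\label{cond}
{\rm (1)} There is a constant $c_0$, independent of $n$ and $\Delta$, such that $G^n_{V_i}$ contains every function whose weights at $V_i$ are at least $c_0$.

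{\rm (2)} For each $n\ge1$ there is a finite set $M_n\subset M$ such that, for all $\Delta\in\cU$,
\[
A(S_i)+f^n\oo=A(S_i^-)+\sum_{\mu\in S_i\cap M_n}K\chi^\mu+f^n\oo .
\]
\end{Lemma}

\begin{proof}
The image of $A(S_i^-)$ in $K(C)$ is a local ring of a curve birational to $C$. The points of its normalization are the branches at $V_i$. Multiply its conductor by a monomial $\chi^\mu$ such that $\mu+nV_i$ lies in a fixed bounded part of $S_i^-$. This gives (1).

Let $R^\pm$ be the image of $A(S_i^\pm)$ in $\oo/f^n\oo$. The monomials of $S_i^+$ are integral over $R^-$, since they are so modulo $f$. The denominators of $A(S_i^+)$ vanish at no branch at $V_i$, so they are units in the finite $R^-$-algebra that these monomials generate. Hence this algebra is $R^+$, and $\chi^{\mu_0}R^+\subset R^-$ for some $\mu_0$. It follows that $\chi^\mu R^+\subset R^-$ for all $\mu\in S_i\cap M$ outside a bounded set independent of $\Delta$. Expanding denominators in geometric series gives (2).
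\end{proof}

\begin{Definition}
Let $\lambda=(\lambda_1,\dots,\lambda_r;k)$ be a twist. Put $g_{V_i}=\chi^{\lambda_i}$, and $g_\xi=\varepsilon_\xi^k$ for $\xi\in C^\circ$. For $n\ge1$, an \emph{$n$-trivialization} of $\lambda$ at $\Delta$ is an element $s\in\oo^\times$ that has, at every place $\xi$, a \emph{lift} $a_\xi\in g_\xi\oo_\xi^\times$ with $a_\xi\equiv s \bmod f^n$. Its \emph{defects} are the residues $h_\xi\in K(C)$ of $(a_\xi/s-1)/f^n$. They are well defined modulo $G^n_\xi$, and their class $o(s)\in H^1(G^n)$ is the \emph{obstruction}.
\end{Definition}

We use the same letter for an element of $K(C)$ and for a representative in $\oo$. Then $s(1+gf^n)$ is an $(n+1)$-trivialization if and only if $g-h_\xi\in G^n_\xi$ for all $\xi$. Obstructions add under multiplication. The element $s^Q$ is an $nQ$-trivialization of $Q\lambda$ with defects $h_\xi^Q$, and $o(s^Q)$ denotes its obstruction in degree $nQ$.

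\begin{Lemma}\label{basic}
{\rm (1)} There is an integer $d\ge1$ such that every twist in $d\Lambda$ has a $1$-trivialization valid on all of $\cU$.

{\rm (2)} If $H^0(G^k)=0$ for $0<k<n$, then an $n$-trivialization of a given twist is unique modulo $f^n$, up to a scalar.

{\rm (3)} If $s^p$ is a $pn$-trivialization of $p\lambda$, then $s$ is an $n$-trivialization of $\lambda$.
\end{Lemma}

\begin{proof}
(1) It suffices to treat a basis of $\Lambda$. The $g_\xi$ define a divisor of degree zero on $\overline C$. Since $K=\Fp$, a multiple of it is principal. The units of a finite $K$-algebra are torsion, so a further power of the resulting function agrees with the corresponding power of $g_\xi$ modulo the conductor at every singular point and every corner.

(2) The quotient of two trivializations is constant modulo $f$. Its first nonconstant term, if it occurs in degree $k<n$, gives an element of $H^0(G^k)$.

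(3) Each $\oo_\xi$ is regular or a localized normal monoid ring, so it has a Frobenius splitting, which extends to $\oo$. Apply it to $(s/g_\xi)^p\in\oo_\xi^\times+f^{pn}\oo$.
\end{proof}

\section{Proof of theorems}\label{proofs}

We keep the notation of Section~\ref{prel}. Let $\lambda\ne0$ be a twist with last entry zero, and let $u\ge1$ be a rational number. We call a rational $\Delta\in\cU$ \emph{$(\lambda,u)$-obstructed} if, for every $Q$, the twist $Q\lambda$ has a $\lfloor uQ\rfloor$-trivialization with nonzero obstruction.

\begin{Proposition}\label{criterion}
Fix $\lambda$ and $u$. If $\Delta$ is $(\lambda,u)$-obstructed and $[\kappa_\Delta]$ is sufficiently close to $[\lambda]$ in $\bP(\Lambda\otimes\bQ_p)$, then $\Cox(Y_\Delta)$ is not finitely generated.
\end{Proposition}

\begin{proof}
Take $d$ as in Lemma~\ref{basic}(1) and divisible by $m$. By assumption we can write
\begin{equation}\label{approx}
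N\kappa_\Delta=j_0\lambda+dp^k\lambda',\qquad N\in\bQ,\quad j_0\in\bZ\setminus p\bZ,\quad \lambda'\in\Lambda,
\end{equation}
with $k$ as large as we wish. The last entry shows that $N\in p^k\bZ$.

The integers $n$ for which $n\kappa_\Delta$ is a twist with a $1$-trivialization form a group $\sigma\bZ$, and $N$ belongs to it. By (\ref{sum}), $H^0(G^n)$ is one-dimensional if $\sigma\mid n$ and is zero otherwise. Put $\kappa=\sigma\kappa_\Delta\in\Lambda$ and $a=v_p(N/\sigma)$. By (\ref{approx}), $a$ is bounded in terms of $\lambda$. Write $u=u_1/u_2$ with positive integers $u_1,u_2$. For large $k$ we then have
\begin{equation}\label{large}
p^{v_p(\sigma)}>u_1(u_1+u_2)\qquad\text{and}\qquad p^k>u .
\end{equation}

For $l\ge a$ put $\rho_l=\lfloor up^{l-a}\rfloor$. For $l<a$ let $\rho_l$ be the largest $n$ such that $p^l\kappa$ has an $n$-trivialization. We claim that, whenever $v_p(j)=l$, the twist $j\kappa$ has a $\rho_l$-trivialization $s_j$ with nonzero obstruction.

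Let $l\ge a$ and $Q=p^{l-a}$. The twist $Qdp^k\lambda'$ has a $Qp^k$-trivialization, so (\ref{approx}) gives the claim for $j=QN/\sigma$. Any other $j$ with $v_p(j)=l$ is a prime-to-$p$ multiple of this one modulo a high power of $p$, and the claim follows for it. For $l<a$, Lemma~\ref{basic}(2) and the case $l=a$ give $1\le\rho_l\le u$. The claim then follows by taking powers of a $\rho_l$-trivialization of $p^l\kappa$.

Next we show that the numbers
\[
e_j=j\sigma+\rho_{v_p(j)}\qquad(j\ge1)
\]
are distinct. (A similar device appears in Sen's work on ramification \cite{Se}.) Suppose that $e_j=e_{j'}$ with $j\ne j'$. We may assume $l=v_p(j)<l'=v_p(j')$. Then $\rho_{l'}-\rho_l$ is nonzero and has valuation $l+v_p(\sigma)$. By (\ref{large}) this is impossible if $l'<a$. If $l'\ge a$, then
\[
u_2(\rho_{l'}-\rho_l)=u_1p^{l'-a}-B,\qquad 0<B\le(u_1+u_2)p^l .
\]
If $p^{l'-a}>B$, this number has the same valuation as $B$. Otherwise its absolute value is at most $u_1B$. Both contradict (\ref{large}).

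Call $t\in\oo$ \emph{regular modulo $f^n$} if $t\in\oo_\xi+f^n\oo$ for all $\xi$. The error terms define a class in $H^1(G^n)$, linear in $t$. It vanishes if $t$ is regular modulo $f^{n+1}$ or if $t\in f^n\oo$. If such a $t$ has $f$-adic order $n'<n$, its leading coefficient lies in $H^0(G^{n'})$. The element $t_j=f^{j\sigma}/s_j$ has order $j\sigma$ and is regular modulo $f^{e_j}$. Its class in $H^1(G^{e_j})$ is nonzero, because multiplication by $1/s_j$ maps $G^n_\xi$ onto $G^{n+j\sigma}_\xi$.

Suppose that $\Cox(Y_\Delta)$ is finitely generated. Then the nef divisor $C$ is semi-ample \cite{HK}. As $C^2=0$, some nonzero rational function $\varphi$ is regular along $C$ and vanishes on $C$. Cancel the leading terms of $\varphi$ successively by nonzero multiples of the $t_j$. Continue as long as the order of the remainder is less than $n$, the least $e_j$ among the indices used so far. Since $n$ does not increase, the process ends with $\varphi\equiv\sum c_jt_j\bmod f^n$. Exactly one index in this sum has $e_j=n$. So the class of the right side in $H^1(G^n)$ is nonzero, while that of $\varphi$ is zero. This is a contradiction.
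\end{proof}

The property of being obstructed survives if we add a diagonal twist to $\lambda$. It also survives if we replace $(\lambda,u)$ by $(j\lambda,p^{v_p(j)}u)$. We replace the twist $\tau$ of Lemma~\ref{points} by $d\tau$, so that it has a $1$-trivialization on $\cU$. Since $\cU$ is arbitrarily small, Lemma~\ref{points} and Proposition~\ref{criterion} reduce Theorem~\ref{wall} to the following statement.
\begin{itemize}
\item[$(*)$] There are $Q$, $u$ and an arc as in Lemma~\ref{points} on which every admissible triangle is $(Q\tau,u)$-obstructed.
\end{itemize}
Every nonempty open subset of $\cU$ contains arcs as in Lemma~\ref{points}.

\medskip
We now examine how a trivialization can cease to be valid. Fix $n$. The triangles with a side parallel to a nonzero vector of $M_n$ form finitely many curves in $\cU$, and these divide $\cU$ into \emph{chambers}. By Lemma~\ref{cond}(2), the set on which a given $s$ is an $n$-trivialization is closed, and it contains every chamber that it meets. Lifts chosen at a generic triangle remain lifts near it.

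We say that $s$ \emph{crosses at $V_i$} at the triangle $\Delta^*$ if it is an $n$-trivialization of $\lambda$ at $\Delta^*$ with lifts of the following form. The lifts at the other corners remain valid near $\Delta^*$, and
\begin{equation}\label{cross}
a_{V_i}=\chi^{\lambda_i}\Big(a'+\sum_{k\ge1}c_k\chi^{\mu_k}\Big),\qquad \mu_k=\rho_k(z-V_i).
\end{equation}
Here $a'$ is a unit of $A(S_i)$ for all triangles near $\Delta^*$, the point $z$ is the pivot of a side through $V_i$, the sum is finite, $c_1\ne0$, and $0<\rho_1<\rho_2<\dots<n$.

\begin{Lemma}\label{crossing}
Let $s$ be an $n$-trivialization at a generic triangle $\Delta$.

{\rm (1)} Let $\cU'\ni\Delta$ be connected and open. If $s$ is not an $n$-trivialization at some generic point of $\cU'$, then $s$ crosses at a triangle in $\cU'$.

{\rm (2)} If $\Delta\in\cU_0$ and $s$ is not an $n$-trivialization at the triangle $\Delta'$ of Lemma~\ref{arcs}, then $s$ crosses at $V_1$.
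\end{Lemma}

\begin{proof}
In both cases there are two adjacent chambers such that $s$ is valid on the first and not on the second. For (2), perturb the arc so that it meets the dividing curves one at a time. This is harmless, since the set of validity is closed and contains a neighborhood of $\Delta$.

On passing to the second chamber, the only points of $M_n$ that leave a cone lie on one boundary ray $\bR_{\ge0}(z-V_i)$ of one cone $S_i$. In (2) we have $i=1$. Choose $\Delta^*$ on the common boundary so that the other side through $V_i$ has irrational slope. Take the lifts given by Lemma~\ref{cond}(2) on the first chamber. They have the required form, except that the $\rho_k$ may be large or the sum may be empty.

Scale $f$ so that $\chi^z$ has coefficient one. If $\rho_k\ge n$, replace $\chi^{\mu_k}$ by $\chi^{\mu_k}(1-\chi^{-nz}f^n)$. The new exponents are
\[
(\rho_k-n)(z-V_i)+n(z''-V_i),\qquad z''\in P\setminus\{z\},
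\]
and lie in the interior of $S_i$. So this term can be absorbed into $a'$. Some term with $\rho_k<n$ remains, because $s$ is not valid on the second chamber.
\end{proof}

\begin{Lemma}\label{local}
Suppose that $s$ crosses at $V_i$, as in (\ref{cross}). Let $z'$ be the pivot of the other side through $V_i$. Take $\rho\in\bZ[1/p]$ close to $\rho_1$, put $V_\rho=z-\mu_1/\rho$, and choose $Q$ with $N=\rho Q\in\bZ$. Consider the triangle in $\cU$ with
\[
V_i=V_\rho+x(z-V_\rho)+y(z'-V_\rho),
\]
where $x\ge0$, and $x$ and $|y|$ are sufficiently small. There $s^Q$ is an $N$-trivialization. Its defects vanish away from $V_i$, and it has a defect at $V_i$ whose weight at each branch $b$ at $V_i$ is $N\nu_b(V_i-V_\rho)$.
\end{Lemma}

\begin{proof}
Take the $Q$th powers of the lifts. They are congruent to $s^Q$ modulo $f^{nQ}$, and $nQ>N$. Write $\mu_k=\rho_k'(z-V_\rho)$, so that $\rho=\rho_1'<\rho_2'<\cdots$. With $f$ scaled as above,
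\[
\chi^{Q\mu_k}=\chi^{Q\mu_k}(1-\chi^{-Nz}f^N)+\chi^{Q\mu_k-Nz}f^N .
\]
The exponents in the first summand are $(Q\rho_k'-N)(z-V_\rho)+N(z''-V_\rho)$ with $z''\in P\setminus\{z\}$. For $x=y=0$ they lie in the interior of $S_i$ or on the open ray through $z'-V_\rho$. For small $x\ge0$ and small $|y|$ they therefore lie in $S_i\setminus\{0\}$. Dropping the second summands gives a lift modulo $f^N$. Its defect is a unit times $\sum_kc_k^Q\chi^{Q\mu_k-Nz}$. At each branch at $V_i$ the term $k=1$ has strictly least order, and its exponent is $-NV_\rho$.
\end{proof}

Let $\mathbf e$ be the vector along the edge of $P$ that starts at $z$ and faces $V_i$. The point $V_i=V_\rho-\epsilon\mathbf e$ with $\epsilon>0$ has $x>0$. By convexity, $\nu_b(-\mathbf e)\ge0$ for every branch $b$ at $V_i$, with equality for the branches of this edge. So Lemma~\ref{local} has two consequences.
\begin{itemize}
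\item[(A)] On the arc $V_i=V_\rho-\epsilon\mathbf e$, with $\epsilon>0$ small, the defect has nonnegative weights, and one of them is zero.
\item[(B)] On an open set adjacent to this arc, the defect has a negative weight.
\end{itemize}

\begin{Lemma}\label{finite}
For each $Q$ there are a generic $\Delta\in\cU_0$ and an $n$ such that $Q\tau$ has no $n$-trivialization at $\Delta$.
\end{Lemma}

\begin{proof}
Suppose not. The $n$-trivializations on two adjacent chambers are both valid on their common boundary, which contains triangles with $V_1\notin\bQ^2$. By Lemma~\ref{basic}(2) they agree up to a scalar. Thus we obtain a compatible sequence of $n$-trivializations $s_n$ valid on all of $\cU_0$.

Choose a rational triangle $\Delta_+$ close to $\Delta_0$ with $W_f(\Delta_+)>1$. Each of its cones $S_i$ is the $i$th cone of some member of $\cU_0$. So the $s_n$ satisfy the local conditions at all points of $C\subset Y_{\Delta_+}$. Now $C$ is nef and big, hence semi-ample over $\Fp$ (\cite{Ar}, \cite{Ke}). Contracting the curves disjoint from $C$ gives a normal projective surface on which $C$ is ample.

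Let $B$ be a large multiple of the toric boundary. Then $s_n$ is a section of $\oo(B)/\oo(B-nC)$. For large and divisible $n$, both $H^0$ and $H^1$ of the reflexive sheaf $\oo(B-nC)$ vanish on the contracted surface, by the Enriques--Severi--Zariski lemma. So a single rational function $s$ is congruent to $s_n$ modulo $f^n$ for all $n$. By Krull's intersection theorem, $s\in g_\xi\oo_\xi^\times$ at each corner. Consider the order of $s$ along the boundary divisor of the side $V_1V_2$. Computed at $V_1$ it is zero. Computed at $V_2$ it is the order of $\chi^{Q\tau_2}$, which is not zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wall}]
We prove $(*)$. All trivializations below are of twists of the form $Q\tau$.

\medskip\noindent
[1] \emph{Assume that some trivialization $s$ crosses at $V_1$.}
Let $b$ be a branch of the edge $\mathbf e$. Choose $\rho$ in Lemma~\ref{local} so that $\gamma=\nu_b(V_\rho)$ is not exceptional for Lemma~\ref{points}. Let $\Delta$ be an admissible triangle on the arc (A), and let $h$ be the defect of $s^Q$ at $V_1$.

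Suppose that the obstruction of $s^{QQ'}$ in degree $NQ'$ vanishes. Then there is a $g$ with $g-h^{Q'}\in G_{V_1}^{NQ'}$ and $g\in G_\xi^{NQ'}$ at all other places. All weights of $g$ are nonnegative, and those at $V_2$ are positive by admissibility. So $g=0$ by (\ref{sum}). But then $h^{Q'}\in G^{NQ'}_{V_1}$ has positive weights, contrary to (A). Thus $(*)$ holds with $u=N$.

\medskip
From now on we assume that no trivialization crosses at $V_1$. By Lemma~\ref{crossing}(2),
\begin{equation}\label{tight}
\text{an $n$-trivialization at a generic $\Delta\in\cU_0$ is also one at $\Delta'$.}
\end{equation}
We may therefore use lifts that are valid at both triangles. The elements of $G^n_{V_1}$ for $\Delta'$ have weights at least $n\eta$ with respect to $\Delta$.

Call an $n$-trivialization $s$ \emph{nilpotent} if some $s^Q$ is an $(nQ+1)$-trivialization, that is, if $h_\xi^Q\in G_\xi^{nQ}$ for all $\xi$. Its defects then have nonnegative weights. Conversely, by Lemma~\ref{cond}(1), positive weights at a corner imply the condition at that corner. The first part of the next claim adapts an argument of Tango~\cite{Ta}.

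\begin{Claim}\label{claim}
There is an $n_0$ with the following property. Let $s$ be an $n$-trivialization at a generic $\Delta\in\cU_0$, with $n\ge n_0$.
\begin{itemize}
\item[(a)] If $o(s^Q)=0$ for some $Q$, then some $s(1+gf^n)$ is nilpotent.
\item[(b)] If $s$ is a $p$th power, $p\nmid n$, and $s(1+gf^n)$ is nilpotent, then $g=0$ in $K(C)$.
\end{itemize}
\end{Claim}

To prove (a), take $g$ with $g-h_\xi^Q\in G_\xi^{nQ}$ for all $\xi$. Apply (\ref{tight}) to $s^Q(1+gf^{nQ})$. It shows that $g-h_{V_1}^Q$ has weights at least $nQ\eta$ at $V_1$. If $Q>1$, then $dg=d(g-h_\xi^Q)$ for every $\xi$. Hence, if $dg\ne0$, its divisor has degree at least $nQ\eta-c$, where $c$ is the number of branches and of points over $E$. For large $n_0$ this exceeds the canonical degree of $\overline C$. So $g=g_1^p$. The functions $g_1-h_\xi^{Q/p}$ satisfy the same weight inequalities in degree $nQ/p$. Repeating the argument, we get $g=g_0^Q$, and $s(1+g_0f^n)$ is nilpotent.

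To prove (b), let $a_\xi$ and $h_\xi$ be the lifts and defects of $s(1+gf^n)$. The $h_\xi$ have nonnegative weights, and by (\ref{tight}) weights at least $n\eta$ at $V_1$. Since $\theta s=0$,
\[
\theta a_\xi/a_\xi\equiv n(g+h_\xi)(\theta f)f^{n-1}\mod f^n .
\]
The left side lies in $\varepsilon_\xi^{-1}\oo_\xi$ for $\xi\in C^\circ$, and in $\oo_\xi$ at a corner. At $V_1$ it lies in the smaller ring belonging to $\Delta'$. Thus $(g+h_\xi)\theta f$ lies in $\varepsilon_\xi^{-1}G_\xi^{n-1}$ or $G_\xi^{n-1}$, respectively. If $g\ne0$, its weights in degree $n$ therefore add up to at least $n\eta-c'$, where $c'$ depends only on $f$ and $\cU$. For large $n_0$ this contradicts (\ref{sum}). The claim is proved.

\medskip\noindent
[2] \emph{Assume that, at some generic $\Delta_1\in\cU_0$, there is an $n$-trivialization $s$ with $n\ge n_0$ and $o(s^Q)\ne0$ for all $Q$.}
Choose a connected neighborhood $\cU'\subset\cU_0$ of $\Delta_1$ on which the lifts remain valid and no $n\nu_b(V_{i(b)})$ is an integer.

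Suppose that $o(s^Q)=0$ at an admissible $\Delta\in\cU'$, say $g-h_\xi^Q\in G_\xi^{nQ}$ for all $\xi$. At the corners these functions have positive weights, and this persists at a nearby generic $\Delta_2$. By Lemma~\ref{cond}(1), some $o(s^{QQ'})$ vanishes at $\Delta_2$. By Claim~\ref{claim}(a), some $s(1+g_0f^n)$ is nilpotent at $\Delta_2$. Its defects at the corners have positive weights in degree $n$. By the choice of $\cU'$, they also have positive weights at $\Delta_1$. So $s(1+g_0f^n)$ is nilpotent at $\Delta_1$, contrary to the assumption. Thus $(*)$ holds with $u=n$.

\medskip\noindent
[3] \emph{Assume that neither {\rm [1]} nor {\rm [2]} applies.}
By Claim~\ref{claim}(a), at a generic point of $\cU_0$ every $n$-trivialization with $n\ge n_0$ is congruent modulo $f^n$ to a nilpotent one. For $Q\ge n_0$ the twist $Q\tau$ has an $n_0$-trivialization. So Lemma~\ref{finite} gives a generic $\Delta_1\in\cU_0$, an $n_1\ge n_0$, and a nilpotent $n_1$-trivialization $s$ that is not an $(n_1+1)$-trivialization. These properties of $s$ persist on a connected neighborhood $\cU'\subset\cU_0$ of $\Delta_1$.

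For generic $\Delta\in\cU'$, let $n_Q$ be the largest $n$ such that $s^Q$ is an $n$-trivialization. Lemma~\ref{basic}(3) gives
\[
pn_Q\le n_{pQ}<p(n_Q+1).
\]
We show by induction that $s^Q$ is nilpotent in degree $n_Q$. The step is clear if $n_{pQ}=pn_Q$. Otherwise $p\nmid n_{pQ}$. Some $s^{pQ}(1+gf^{n_{pQ}})$ is nilpotent, and $g=0$ by Claim~\ref{claim}(b).

It follows that $n_Q$ does not depend on the generic triangle $\Delta\in\cU'$. Otherwise $s^Q$ would cross in $\cU'$, by Lemma~\ref{crossing}(1). By (B), some $s^{QQ'}$ would then have a defect of negative weight at a generic point of $\cU'$, contradicting nilpotence.

For each $i$ choose a generic triangle in $\cU'$ whose $i$th corner lies in the interior of $V_i-S_i$, where $V_i$ and $S_i$ belong to $\Delta_1$. Use its lift at the $i$th corner. Then $s^Q$ is an $n_Q$-trivialization on a whole neighborhood $\cU''$ of $\Delta_1$, independent of $Q$. Its defects at the corners have weights at least $\eta'n_Q$, for a fixed $\eta'>0$. By Lemma~\ref{cond}(1), they lie in $G^{n_Q}_{V_i}$ for large $Q$. So, for large $Q$, the number $n_Q$ is determined by the places of $C^\circ$ alone.

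Only finitely many $\xi\in C^\circ$ impose a condition. At such a point let $f_\xi$ be a local equation of $C$, and write $s=y_1/y_2$ with $y_1,y_2\in\oo_\xi$ prime to $f_\xi$. Put $N=n_1+1$, so that $n_Q<NQ$, and put $\mathfrak a=(y_2,f_\xi^N):y_1$. The pair $y_2,f_\xi$ is a regular sequence unless $y_2$ is a unit, and Frobenius is flat on $\oo_\xi$. So, for $n\le NQ$,
\[
s^Q\in\oo_\xi+f^n\oo\iff y_1^Q\in(y_2^Q,f_\xi^n)\iff f_\xi^{NQ-n}\in\mathfrak a^{[Q]} .
\]
If $\mathfrak a$ is proper, the least $k$ with $f_\xi^k\in\mathfrak a^{[Q]}$ is $\lceil cQ\rceil$, where $c$ is the $F$-threshold of $f_\xi$ with respect to $\mathfrak a$ \cite[Proposition 1.9]{MTW}. This threshold is a rational number (\cite{BMS1}, \cite{BMS2}). Taking the minimum over $\xi$, we find a rational $u$ with $n_Q=\lfloor uQ\rfloor$ for all large $Q$.

Finally, let $\Delta\in\cU''$ be admissible and let $Q$ be large. Let $h_\xi$ be the defects of $s^Q$ in degree $n_Q$, and suppose that $g-h_\xi\in G_\xi^{n_Q}$ for all $\xi$. The weights of $g$ are nonnegative, and they are positive at the corners. So $g=0$, which contradicts the maximality of $n_Q$. Hence the obstruction is nonzero, and $(*)$ holds after we multiply the twist and $u$ by a fixed power of $p$.
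\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\cN_f=\{W_f<1\}\subset\cT$. This set is open. A rational triangle has a negative curve exactly when it lies in some $\cN_f$. For such a triangle both extremal nef classes are rational and big, hence semi-ample over $\Fp$ (\cite{Ar}, \cite{Ke}), and the Cox ring is finitely generated \cite{HK}. This is Cutkosky's argument, and it proves (1)$\Rightarrow$(2).

Conversely, suppose that $Y_\Delta$ has no negative curve, but that (2) holds on a coordinate neighborhood $U$ of $\Delta$. We shall find a point of $U$ to which Theorem~\ref{wall} applies, which is a contradiction. Let $U'$ be a connected neighborhood of $\Delta$ with compact closure in $U$.

The triangles with rational vertices whose volume is not a rational square are dense. For such a triangle in $U$, the cone of curves is spanned by $E$ and a curve of nonpositive self-intersection, and this self-intersection cannot be zero. Hence the union of the $\cN_f$ is dense in $U$.

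Infinitely many $\cN_f$ meet $U'$. Indeed, suppose that only finitely many do. Then their closures cover $U'$. Take one of them. Since $W_f(\Delta)\ge1$ and $W_f$ has no local maximum, $\overline{\cN_f}$ does not contain $U'$. Its boundary in $U'$ is therefore a two-dimensional semialgebraic subset of $\{W_f=1\}$. This level set meets each plane $\phi_i={\rm const}$ in dimension at most one. So some boundary point has no side parallel to an edge of any of the finitely many Newton polygons. This point also lies in another $\overline{\cN_{f'}}$, contrary to Lemma~\ref{ineq}(2).

For bounded $m$, only finitely many Newton polygons occur, up to translation, among the $f$ with $\cN_f\cap U'\ne\emptyset$. So $m$ is unbounded. By Lemma~\ref{ineq}(1), $P$ fills at least the fraction $1-1/m$ of its circumscribed triangle at every point of $\overline{\cN_f}$. For large $m$ any two of these triangles are therefore close in $\cT$. Hence there is an $f$ for which $\overline{\cN_f}$ is a nonempty compact subset of $U$.

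Let $\Delta^*$ maximize $\phi_1+\phi_2+\phi_3$ on $\overline{\cN_f}$. Then $W_f(\Delta^*)=1$. The $i$th side of $\Delta^*_f$ meets $P$ in a segment, possibly a point, whose ends have relative positions $t_i^-\le t_i^+$. Put $g_i^\pm=2t_i^\pm-1$. Near $\Delta^*$, the function $W_f$ is analytic on each of the eight closed coordinate orthants. By (\ref{rot}), its partial derivatives at $\Delta^*$ are positive multiples of $g_i=g_i^\pm$, with the signs of the orthant. The pivots of the orthant span the volume
\begin{equation}\label{quarter}
\big(t_1t_2t_3+(1-t_1)(1-t_2)(1-t_3)\big)m^2=\frac{1+g_1g_2+g_2g_3+g_3g_1}{4}\,m^2 .
\end{equation}
Maximality gives $g_i^+\ge0$ for all $i$.

If some $g_j^->0$, take the orthant with sign $-$ at $j$ and sign $+$ elsewhere. There all $g_i\ge0$. If all $g_j^-\le0$, take an orthant in which points of $\cN_f$ accumulate at $\Delta^*$. There at least two of the $g_i$ vanish, since otherwise $\Delta^*$ would be a local minimum of $W_f$ on the orthant. In both cases the volume (\ref{quarter}) is at least $m^2/4$, and $W_f-1$ takes both signs in the open orthant arbitrarily close to $\Delta^*$.

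So $\{W_f=1\}$ has a two-dimensional piece in this open orthant, on which no side is parallel to a segment joining two vertices of $P$. The pivots are distinct. If one of them is a midpoint, the opposite vertex lies on the conic $\delta=4c\alpha\beta$ of (\ref{cover}), and this excludes a set of dimension at most one. Every remaining point satisfies condition (I) of Theorem~\ref{wall}.
\end{proof}

\section{Examples}\label{examples}

We prove the assertions of Example~\ref{ex}.

For (1), take $f=w-1$. Then $m=1$, and $P$ is the segment from $(0,0)$ to $(0,1)$. The given triangle is $\Delta_f$, and $W_f=x_1-x_2=1$. If $x_2<0<x_1$, no side is vertical and two sides have the pivot $(0,1)$. So Theorem~\ref{wall}(II) applies to a dense set of these triangles. The nearby triangles with $W_f=1$ are of the same form, and (1) follows.

For (2), put $h=q^2+q+1$, and let $f$ be the equation of the curve
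\[
t\longmapsto(v,w)=\big(t^h,\ -(1+t)/t^{q+1}\big).
\]
For $q=2$, a curve with the same Newton polygon and multiplicity appears in \cite{GGK2}. The orders of $(v,w)$ at $t=0,\infty,-1$ are $(h,-q-1)$, $(-h,q)$ and $(0,1)$. These vectors are primitive and have distinct directions. Hence the parametrization is birational, and $P$ is a triangle with $\vol(P)=h$.

The polynomial $t^{q+1}+t+1$ has $q+1$ distinct roots. Each of them satisfies
\[
t^h=t\,(t^{q+1})^q=-t(1+t^q)=1,
\]
and so it maps to $e$. Thus $m\ge q+1$, and $m=q+1$ by Lemma~\ref{ineq}(1).

The function $W_f$ is unbounded on the connected space $\cT$, and $W_f(P)=h/m^2<1$. So $\{W_f=1\}$ is two-dimensional. As in the proof of Theorem~\ref{main}, outside a subset of dimension at most one, no side is parallel to an edge of $P$, and if the pivots are distinct then none of them is a midpoint. At such a point either two pivots coincide, or the pivots span $P$, which has $\vol(P)\ge m^2/4$. Theorem~\ref{wall} applies to all these points, and (2) follows.

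\end{document}
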